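\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\vac}{\mathbf{1}}
\newcommand{\red}{\mathrm{red}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Nil}{Nil}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[subsection]
\newtheorem{Pro}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Co}[Th]{Corollary}
\theoremstyle{remark}
\newtheorem{Rem}[Th]{Remark}

\title[Singular supports beyond the lisse condition]{Singular supports of vertex algebras beyond the lisse condition}
\author{Claude}
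\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $V$ be a finitely strongly generated, non-negatively graded, simple conformal vertex algebra. We prove that $V$ is $C_2$-cofinite as soon as its singular support is finite-dimensional. When Zhu's Poisson algebra is a domain, the singular support fills the infinite jet scheme of the associated variety $X_V$ if $\dim X_V\leq 2$, and we give counterexamples in every higher dimension. This answers a question of Arakawa and Linshaw in the negative. The answer is shown to be positive for all quotients of affine vertex algebras and $W$-algebras of non-critical level.
\end{abstract}

\maketitle

\section{Introduction}

The aim of this note is to compare two geometric invariants of a vertex algebra when they are not zero-dimensional.

Let $V$ be a finitely strongly generated, non-negatively graded vertex algebra. The first invariant is the {\em associated variety} $X_V$, the spectrum of the Poisson algebra $R_V=V/C_2(V)$ of Zhu \cite{Zhu96}. The second is the {\em singular support} $SS(V)$, the spectrum of the graded algebra attached to the filtration of Li \cite{Li05}. It is a closed subscheme of the infinite jet scheme $(X_V)_\infty$. Arakawa \cite[Theorem 3.3.3]{Ara12} proved that $V$ is $C_2$-cofinite if and only if it is {\em lisse}, that is, $\dim SS(V)=0$.

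The natural extension of this theorem to all dimensions would be
\begin{align}
SS(V)=(X_V)_\infty\quad\text{as topological spaces.}\label{eq:main}
\end{align}
The corresponding equality of schemes is false in general, as van Ekeren and Heluani \cite{EkeHel21} found. Arakawa and Linshaw \cite[\S1]{AraLin19} asked whether \eqref{eq:main} always holds, and checked it for two singlet algebras, whose associated varieties are curves. The strongest general result known to us is due to Arakawa and Moreau \cite[Theorem 9.2]{AraMor21}: \eqref{eq:main} holds if $V$ is {\em quasi-lisse}, that is, if $X_V$ has finitely many symplectic leaves.

Their proof uses Hamiltonian vector fields, which move only along the leaves. We use in addition the modes $a_{(n)}$, $n\geq 1$, of vectors $a$ whose images are Poisson central in $R_V$. These produce vector fields that can cross the leaves, and they give a criterion for \eqref{eq:main} which contains the quasi-lisse case (Theorem \ref{Th:criterion}).

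For a simple conformal $V$ the outcome is the following. The lisse condition in Arakawa's theorem can be weakened to $\dim SS(V)<\infty$. The equality \eqref{eq:main} holds if $\dim X_V\leq1$, and also if $\dim X_V=2$ and $R_V$ is a domain (Theorem \ref{Th:small}). The bound $2$ is optimal: for every $d\geq3$ there is a simple conformal $V$ with $R_V=\C[(\C^\times)^{d-1}\times\C]$ for which \eqref{eq:main} fails (Theorem \ref{Th:counter}).

On the other hand, \eqref{eq:main} holds for every quotient of a universal affine vertex algebra or $W$-algebra of non-critical level, quasi-lisse or not (Theorem \ref{Th:W}). The proof also shows that, in the affine case, the components of $X_V$ are closures of Jordan classes. This extends a result of Adamovi\'c, Dai and Sun on semisimple points \cite[Lemma 2.1]{AdaDaiSun26}, and agrees with the shape of $X_V$ conjectured by Shan, Yan and Zhao \cite{ShaYanZha26}.

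Our simple counterexamples have an infinite-dimensional weight zero space $V_0$. There are also conformal counterexamples with $V_0=\C$, which are not simple (Remark \ref{Rem:CFT}). We do not know whether \eqref{eq:main} can fail for a simple $V$ with $V_0=\C$.

\subsection*{Notation}
We work over $\C$. Unless otherwise stated, $V=\bigoplus_\Delta V_\Delta$ is a finitely strongly generated vertex algebra graded by $\frac{1}{r_0}\Z_{\geq0}$ for some positive integer $r_0$. The weight of a homogeneous vector $a$ is $\Delta_a$. The nilradical of a commutative ring $A$ is $\Nil A$. It is stable under all derivations of $A$ (\cite[Lemma 2.4.1]{Ara12}).

\section{Derivations of graded Poisson vertex algebras}

\subsection{Li filtration and jet schemes}
We collect what we need from \cite{Li05} and \cite[\S2]{Ara12}. The modes of $a,b\in V$ satisfy the Borcherds identity
\begin{align}
&\sum_{j\geq0}\binom{m}{j}(a_{(n+j)}b)_{(m+k-j)}\label{eq:Bor}\\
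&\qquad=\sum_{j\geq0}(-1)^j\binom{n}{j}\left(a_{(m+n-j)}b_{(k+j)}-(-1)^nb_{(n+k-j)}a_{(m+j)}\right).\nonumber
\end{align}
The case $n=0$ is the commutator formula. The translation operator $T$ satisfies $[a_{(n)},T]=na_{(n-1)}$. If $V$ is conformal with conformal vector $\omega$, then $\omega_{(0)}=T$ and $\omega_{(1)}$ acts on $V_\Delta$ by $\Delta$.

Let $F^pV$ be the span of the vectors $a^1_{(-n_1-1)}\cdots a^r_{(-n_r-1)}b$ with $n_i\geq0$ and $\sum n_i\geq p$. Thus $F^pV=V$ for $p\leq0$, and $F^1V=C_2(V)\supset TV$. For $a\in F^pV$ one has
\begin{align}
a_{(n)}F^qV\subset F^{p+q-n-1}V\ \ (n\in\Z),\qquad a_{(n)}F^qV\subset F^{p+q-n}V\ \ (n\geq0).\label{eq:Li}
\end{align}
Write $\sigma_p\colon F^pV\to F^pV/F^{p+1}V$ for the projection, which is zero for $p<0$, and put $\bar a=\sigma_0(a)$. The space $\gr V=\bigoplus_pF^pV/F^{p+1}V$ is a vertex Poisson algebra with
\begin{gather*}
\sigma_p(a)\sigma_q(b)=\sigma_{p+q}(a_{(-1)}b),\qquad T\sigma_p(a)=\sigma_{p+1}(Ta),\\
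\sigma_p(a)_{(n)}\sigma_q(b)=\sigma_{p+q-n}(a_{(n)}b)\quad(n\geq0).
\end{gather*}
We call $p$ the {\em degree}. The part of degree zero is the finitely generated Poisson algebra $R_V$, with $\{\bar a,\bar b\}=\overline{a_{(0)}b}$. The ring $\gr V$ is generated by the subspaces $T^lR_V$, $l\geq0$. For $b,c\in R_V$ and $n\geq0$, the operator $b_{(n)}$ is a derivation of $\gr V$ of degree $-n$, and
\begin{align}
b_{(n)}(T^lc)=\frac{l!}{(l-n)!}T^{l-n}\{b,c\}\quad\text{for }l\geq n.\label{eq:level0}
\end{align}

For an affine scheme $X=\Spec R$ of finite type, let $X_m$ be its jet scheme of order $m$, let $X_\infty=\Spec R_\infty$ be its infinite jet scheme, and let $\pi_m\colon X_\infty\to X_m$ be the projection. We use the following facts (see \cite{EinMus09}). As a topological space, $X_\infty$ is the union of the $Y_\infty$, where $Y$ runs over the irreducible components of $X_\red$. If $U\subset Y$ is open, smooth and nonempty, then $U_m$ is smooth and irreducible of dimension $(m+1)\dim Y$, the map $U_\infty\to U_m$ is surjective, and $U_\infty$ is dense in $Y_\infty$ (Kolchin's theorem).

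Set $X_V=\Spec R_V$ and $SS(V)=\Spec\gr V$. The embedding $SS(V)\subset(X_V)_\infty$ is given by the surjection of differential algebras
\begin{align*}
\Phi\colon(R_V)_\infty\twoheadrightarrow\gr V,
\end{align*}
and \eqref{eq:main} says that every element of $\ker\Phi$ is nilpotent.

\subsection{Derivations attached to the Poisson center}
Let $Z_V$ be the Poisson center of $R_V$. If $\bar a\in Z_V$, then the derivations $\bar a_{(n)}$ vanish, and we may look at the next term. This is a familiar device in quantization, used for instance by Hayashi \cite{Hay88}. When $Z_V=R_V$ it gives the second vertex Poisson structure described in \cite[\S3]{Ara17}.

\begin{Lem}\label{Lem:D}
Let $a\in V$ with $\bar a\in Z_V$, and let $n\geq0$. Then
\begin{align*}
D^a_n\sigma_p(b)=\sigma_{p-n+1}(a_{(n)}b)
\end{align*}
defines a derivation of $\gr V$ of degree $1-n$. For $n\geq1$ we have $[D_n^a,T]=nD^a_{n-1}$.
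\end{Lem}

\begin{proof}
By \eqref{eq:level0}, $\bar a_{(n)}$ kills the generators of $\gr V$, so it is zero. This means that $a_{(n)}F^pV\subset F^{p-n+1}V$ for all $p$, and $D_n^a$ is well defined. For $b\in F^pV$ and $c\in F^qV$, the commutator formula gives
\begin{align*}
a_{(n)}b_{(-1)}c=b_{(-1)}a_{(n)}c+(a_{(n)}b)_{(-1)}c+\sum_{j=0}^{n-1}\binom nj(a_{(j)}b)_{(n-1-j)}c.
\end{align*}
In the last sum $a_{(j)}b\in F^{p-j+1}V$ and $n-1-j\geq0$. By \eqref{eq:Li} the sum lies in $F^{p+q-n+2}V$. Applying $\sigma_{p+q-n+1}$ gives the Leibniz rule. The last assertion follows from $[a_{(n)},T]=na_{(n-1)}$.
\end{proof}

In particular, $D_1^a$ restricts to a derivation of $R_V$,
\begin{align*}
\xi_a\colon\bar b\mapsto\overline{a_{(1)}b}.
\end{align*}
Let $\Theta_V\subset\Der R_V$ be the linear span of the $\xi_a$ with $\bar a\in Z_V$ and of the Hamiltonian vector fields $\{b,\cdot\}$ with $b\in R_V$.

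\begin{Pro}\label{Pro:lift}
For each $\xi\in\Theta_V$ and $n\geq0$ there is a derivation $\xi^{(n)}$ of $\gr V$ of degree $-n$ such that $\xi^{(n)}(T^nc)=\xi(c)$ for all $c\in R_V$.
\end{Pro}

\begin{proof}
For $\xi=\{b,\cdot\}$ take $b_{(n)}/n!$. For $\xi=\xi_a$ take $D^a_{n+1}/(n+1)!$. Indeed, for $n\geq1$ the element $D^a_{n+1}T^{n-1}c$ has degree $-1$, so it is zero. Hence $D^a_{n+1}T^nc=(n+1)D^a_nT^{n-1}c$, and we conclude by induction.
\end{proof}

Skew-symmetry gives
\begin{align}
a_{(1)}b\equiv b_{(1)}a\pmod{TV}.\label{eq:skew}
\end{align}
If $\bar a,\bar b\in Z_V$, it follows that
\begin{align*}
\langle\bar a,\bar b\rangle:=\overline{a_{(1)}b}=\xi_a(\bar b)=\xi_b(\bar a)
\end{align*}
depends only on $\bar a$ and $\bar b$. The same argument applies to even vectors of a vertex superalgebra.

If $V$ is conformal, then $\bar\omega\in Z_V$ because $TV\subset C_2(V)$. The derivation $\xi_\omega$ is the Euler vector field $\bar b\mapsto\Delta_b\bar b$.

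\subsection{Example: universal affine vertex algebras}
Let $\g$ be a simple Lie algebra with adjoint group $G$ and dual Coxeter number $h^\vee$. We identify $\g$ with $\g^*$ by the form $(x|y)=\tr(\ad x\ad y)/2h^\vee$. The universal affine vertex algebra $V^k(\g)$ has $R_{V^k(\g)}=S(\g)=\C[\g]$, with Poisson center $\C[\g]^G$ (see \cite[\S2.7]{Ara12}). Write $\nabla P$ for the gradient of $P\in\C[\g]$.

\begin{Pro}\label{Pro:affine}
For $P,Q\in\C[\g]^G$ we have $\langle P,Q\rangle=(k+h^\vee)(\nabla P|\nabla Q)$.
\end{Pro}

\begin{proof}
(Compare the proof of \cite[Lemma 2.1]{AdaDaiSun26}.) For $x,y^1,\dots,y^d\in\g$, the image of $x_{(1)}y^1_{(-1)}\cdots y^d_{(-1)}\vac$ in $S(\g)$ is
\begin{align*}
k\sum_i(x|y^i)\prod_{l\neq i}y^l+\sum_{i<j}[[x,y^i],y^j]\prod_{l\neq i,j}y^l.
\end{align*}
Let $a$ be the lift of $P$ obtained by symmetrizing such monomials. Let $\{e_i\}$ be a basis of $\g$ and put $\partial_i=\partial/\partial e_i$. By \eqref{eq:skew},
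\begin{align*}
\xi_a(x)=\overline{x_{(1)}a}=k\sum_j(x|e_j)\partial_jP+\frac12\sum_{i,j}[[x,e_i],e_j]\,\partial_i\partial_jP.
\end{align*}
Since $P$ is invariant, $\sum_j[[x,e_i],e_j]\,\partial_jP=0$ for each $i$. Applying $\partial_i$ and summing over $i$, we get
\begin{align*}
\sum_{i,j}[[x,e_i],e_j]\,\partial_i\partial_jP=\sum_j\tr(\ad e_j\ad x)\,\partial_jP=2h^\vee\sum_j(x|e_j)\partial_jP.
\end{align*}
Therefore $\xi_a$ is the vector field $(k+h^\vee)\nabla P$.
\end{proof}

\section{Singular supports and jet schemes of associated varieties}

\subsection{A lower bound for the singular support}
Let $d_m(V)$ be the dimension of the closure of $\pi_m(SS(V))$. This is the Krull dimension of the subalgebra of $\gr V$ generated by $T^lR_V$, $0\leq l\leq m$. Set
\begin{align*}
\dim SS(V)=\sup_m d_m(V),\qquad \delta(V)=\limsup_{m\to\infty}\frac{d_m(V)}{m+1}.
\end{align*}
By the facts on jet schemes recalled above,
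\begin{align}
d_m(V)\leq(m+1)\dim X_V,\quad\text{with equality if \eqref{eq:main} holds.}\label{eq:upper}
\end{align}

For a closed point $x\in X_V$, let $\rk_x$ be the dimension of the subspace of the tangent space $T_xX_V$ formed by the values of the vector fields in $\Theta_V$. It is a lower semicontinuous function of $x$.

\begin{Th}\label{Th:criterion}
\begin{enumerate}
\item[(i)] For every closed point $x\in X_V$ and every $m\geq 0$ we have $d_m(V)\geq(m+1)\rk_x$. In particular $\delta(V)\geq\rk_x$.
\item[(ii)] If an irreducible component $Y$ of $X_V$ contains a point $x$ with $\rk_x\geq\dim Y$, then $Y_\infty\subset SS(V)$. If every component contains such a point, then \eqref{eq:main} holds.
\end{enumerate}
\end{Th}

\begin{proof}
Let $r\leq\rk_x$. Choose $\xi_1,\dots,\xi_r\in\Theta_V$ and $b_1,\dots,b_r\in R_V$ with $b_j(x)=0$ and $\xi_i(b_j)(x)=\delta_{ij}$. Let $\epsilon\colon\gr V\to R_V\to\C$ be the projection to degree zero followed by evaluation at $x$, and put $\M=\ker\epsilon$. The elements $y_{j,l}=T^lb_j$ lie in $\M$. Proposition \ref{Pro:lift} gives
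\begin{align}
\epsilon\bigl(\xi_i^{(n)}y_{j,l}\bigr)=\delta_{ij}\delta_{nl},\label{eq:dual}
\end{align}
where the case $n\neq l$ holds because $\epsilon$ vanishes in nonzero degrees.

Let $P$ be a homogeneous polynomial of total degree $s$ in variables indexed by the pairs $(j,l)$. We claim that
\begin{align}
P(y)\in\M^{s+1}+\Nil(\gr V)\quad\Longrightarrow\quad P=0.\label{eq:claim}
\end{align}
Apply $s$ of the derivations $\xi_i^{(n)}$ and then $\epsilon$. This kills $\M^{s+1}$ and $\Nil(\gr V)$. On a product of $s$ elements $y_{j,l}$, the only terms that survive are those in which each factor is differentiated exactly once. By \eqref{eq:dual}, the result on $P(y)$ is therefore the corresponding partial derivative of $P$ of order $s$. All of these vanish, which proves \eqref{eq:claim}.

(i) Take $r=\rk_x$. Applying \eqref{eq:claim} to the lowest homogeneous part of a polynomial relation, we see that the $y_{j,l}$ are algebraically independent.

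(ii) Take $r=\dim Y$. Let $U\subset Y$ be a nonempty smooth open subset of $X:=(X_V)_\red$. By semicontinuity we may assume that $x\in U$. The $\xi_i$ preserve $\Nil R_V$, so they are vector fields on $U$, and $b_1,\dots,b_r$ are local coordinates on $U$ at $x$. Hence the $T^lb_j$ with $l\leq m$ are local coordinates on $U_m$ at the constant jet over $x$. Let $\m\subset\C[X_m]$ be the maximal ideal of this jet.

Let $g\in\ker\Phi$, and regard it as a function on $(X_V)_m$ for some $m$. Suppose that $g$ does not vanish identically on $U_m$. As $U_m$ is smooth and irreducible, there is a nonzero homogeneous polynomial $P$, of some degree $s\geq0$, such that
\begin{align*}
g\equiv P(T^lb_j)\pmod{\m^{s+1}}\quad\text{in }\C[X_m].
\end{align*}
The ideal of $X_m$ in $(X_V)_m$ is generated by the subspaces $T^l\Nil R_V$, which $\Phi$ maps into $\Nil(\gr V)$. Since $\Phi(g)=0$, we obtain $P(y)\in\M^{s+1}+\Nil(\gr V)$, contradicting \eqref{eq:claim}. So $g$ vanishes on $U_\infty$, and therefore on $Y_\infty$.
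\end{proof}

If $V$ is quasi-lisse, then each component of $X_V$ has a dense symplectic leaf, and the Hamiltonian vector fields already satisfy the hypothesis of (ii). This recovers the equality \eqref{eq:main} proved in \cite{AraMor21}.

\subsection{Conformal vertex algebras of small dimension}
Since $C_2(V)$ lies in weights $\geq1$, the weight zero part of $R_V$ is $V_0$. It is a finitely generated commutative algebra under the product $g_{(-1)}f$.

\begin{Lem}\label{Lem:V0}
Let $V$ be simple and conformal. Suppose that $R_V/(\m,\bar\omega)$ is finite-dimensional for some maximal ideal $\m$ of $V_0$. Then $\dim V_0<\infty$.
\end{Lem}

\begin{proof}
For homogeneous $a\in V$, let $o(a)$ be the restriction of $a_{(\Delta_a-1)}$ to $V_0$ if $\Delta_a\in\Z$, and let $o(a)=0$ otherwise. Let $\lambda_a\colon V_0\to V_0/\m$ be $o(a)$ followed by the projection.

We first recall the relations of Zhu \cite{Zhu96}, allowing fractional weights. Let $u,v$ be homogeneous, let $n\in\{-1,-2\}$, and suppose that the weight $\Delta=\Delta_u+\Delta_v-n-1$ of $u_{(n)}v$ is an integer. Use \eqref{eq:Bor} with $m=\lceil\Delta_u\rceil$ and $k=\Delta-1-m$. The operators $u_{(m+j)}$ kill $V_0$, and $v_{(k+j)}V_0$ has weight $m-\Delta_u+n+1-j$. It follows that
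\begin{align*}
\sum_{j\geq0}\binom mj o(u_{(n+j)}v)=
\begin{cases}
0&\text{if }n=-2,\\
o(u)o(v)&\text{if }n=-1\text{ and }\Delta_u\in\Z.
\end{cases}
\end{align*}
We have $o(\omega)=0$, and $o(g)V_0\subset\m$ for $g\in\m$. So if $a$ is one of $u_{(-2)}v$, $\omega_{(-1)}v$, or $g_{(-1)}v$ with $g\in\m$, then $\lambda_a$ is a linear combination of functionals $\lambda_b$ with $\Delta_b<\Delta_a$. By assumption there is an integer $N$ such that these vectors span $V_\Delta$ for all $\Delta>N$. By induction on the weight, every $\lambda_a$ is a linear combination of the $\lambda_b$ with $\Delta_b\leq N$.

For $g\in V_0$ and $\Delta_b\in\Z$, the commutator formula reads
\begin{align*}
[o(b),o(g)]=\sum_{j\geq0}\binom{\Delta_b-1}{j}o(b_{(j)}g),
\end{align*}
and $b_{(j)}g$ has weight at most $\Delta_b-1$. By induction, $o(b)$ is a differential operator on $V_0$ of order at most $\Delta_b$. Hence $\lambda_b$ kills $\m^{N+1}$ if $\Delta_b\leq N$, and so $o(a)\m^{N+1}\subset\m$ for every $a$.

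As $T=\omega_{(0)}$, the ideal of $V$ generated by a vector $f$ is the span of the vectors $a_{(n)}f$ with $a\in V$ and $n\in\Z$ (\cite[Proposition 4.5.6]{LepLi04}). For $f\in\m^{N+1}$, its weight zero part is contained in $\m$. The ideal is then proper, so $f=0$. Thus $\m^{N+1}=0$, and $V_0$ is finite-dimensional.
\end{proof}

\begin{Th}\label{Th:small}
Let $V$ be conformal, and suppose that $V$ is simple or that $\dim V_0<\infty$.
\begin{enumerate}
\item[(i)] The following are equivalent: {\rm(a)} $V$ is $C_2$-cofinite; {\rm(b)} $\dim SS(V)<\infty$; {\rm(c)} $\delta(V)=0$.
\item[(ii)] If $\dim X_V\leq1$, then \eqref{eq:main} holds.
\item[(iii)] If $\dim X_V\geq2$ and $R_V$ is reduced, then $\delta(V)\geq2$. If $\dim X_V=2$ and $R_V$ is a domain, then \eqref{eq:main} holds.
\end{enumerate}
\end{Th}

\begin{proof}
The weight grading defines a $\C^\times$-action on $X_V$. A closed point is fixed if and only if all elements of positive weight vanish there, or equivalently, if $\xi_\omega$ vanishes there. Each closed fiber of $X_V\to\Spec V_0$ contains exactly one fixed point and is contracted to it.

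Suppose first that $\dim V_0=\infty$. Then $V$ is simple and $\Spec V_0$ has positive dimension. By Lemma \ref{Lem:V0}, every closed fiber of $\{\bar\omega=0\}\to\Spec V_0$ has positive dimension. Hence $\dim X_V\geq2$, and
\begin{align}
\text{there is a non-fixed point $x\in X_V$ with $\bar\omega(x)=0$.}\label{eq:point}
\end{align}
Suppose next that $\dim V_0<\infty$. Then there are finitely many fixed points. Each component $Y$ contains one of them, so it meets $\{\bar\omega=0\}$ in a nonempty set of dimension at least $\dim Y-1$. Hence \eqref{eq:point} holds in this case too if $\dim X_V\geq2$.

(i) We have (a) $\Rightarrow$ (b) by \eqref{eq:upper}, and (b) $\Rightarrow$ (c) is clear. If $\dim X_V>0$, then in both cases $X_V$ has a non-fixed point $x$. There $\rk_x\geq1$, so $\delta(V)\geq1$ by Theorem \ref{Th:criterion}.

(ii) We are in the second case. Every one-dimensional component contains a non-fixed point, and Theorem \ref{Th:criterion} applies.

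(iii) By Theorem \ref{Th:criterion} it suffices to find $x$ with $\rk_x\geq2$. If the Poisson bracket of $R_V$ is nonzero, then it is nonzero at some point, since $R_V$ is reduced. Its rank there is at least $2$. Otherwise $Z_V=R_V$. Take $x$ as in \eqref{eq:point}, and a homogeneous $a$ with $\Delta_a\bar a(x)\neq0$. The matrix
\begin{align*}
\begin{pmatrix}\xi_\omega(\bar\omega)&\xi_\omega(\bar a)\\ \xi_a(\bar\omega)&\xi_a(\bar a)\end{pmatrix}
=\begin{pmatrix}2\bar\omega&\Delta_a\bar a\\ \Delta_a\bar a&\langle\bar a,\bar a\rangle\end{pmatrix}
\end{align*}
has determinant $-\Delta_a^2\bar a(x)^2\neq0$ at $x$.
\end{proof}

\begin{Rem}
Conformality alone is not enough. Tensor a $C_2$-cofinite conformal vertex algebra with $\C[t]$, where $t$ has weight zero and $Tt=0$. Then both $X_V$ and $SS(V)$ are one-dimensional, so (i) and (ii) fail.
\end{Rem}

\subsection{Example: simple vertex algebras with small singular support}
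We use the $\beta\gamma$-system with power series coefficients of Malikov, Schechtman and Vaintrob \cite[\S3.1]{MalSchVai99}. Its space of states is
\begin{align*}
\widehat V=\C[[\gamma_0]][\gamma_{-n},\beta_{-n};\ n\geq1].
\end{align*}
These variables act by multiplication, and we put $\beta_n=\partial/\partial\gamma_{-n}$ for $n\geq0$ and $\gamma_n=-\partial/\partial\beta_{-n}$ for $n\geq1$. Then $\widehat V$ is a vertex algebra in which the vectors $\beta=\beta_{-1}\vac$, $u=\gamma_{-1}\vac$ and $f\in\C[[\gamma_0]]$ have the fields
\begin{gather*}
Y(\beta,z)=\sum_n\beta_nz^{-n-1},\qquad Y(u,z)=-\sum_nn\gamma_nz^{-n-1},\\
Y(f,z)=\sum_{j\geq0}\frac{f^{(j)}(\gamma_0)}{j!}\Bigl(\sum_{n\neq0}\gamma_nz^{-n}\Bigr)^j.
\end{gather*}
It has the conformal vector $\omega=\gamma_{-1}\beta_{-1}\vac$, for which $\gamma_{-n}$ and $\beta_{-n}$ have weight $n$.

Fix $d\geq2$ and complex numbers $\lambda_1,\dots,\lambda_{d-1}$ that are linearly independent over $\Q$. Put $x_i=e^{\lambda_i\gamma_0}$ and
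\begin{align*}
B=\C[x_1^{\pm1},\dots,x_{d-1}^{\pm1}]\subset\C[[\gamma_0]],\qquad V(d)=B[\gamma_{-n},\beta_{-n};\ n\geq1]\subset\widehat V.
\end{align*}
The Laurent monomials in the $x_i$ are eigenvectors of $\beta_0$ with distinct eigenvalues, so $B$ is a Laurent polynomial ring. For $d=2$ we recover the half-lattice vertex algebra of \cite{BerDonTan02}. For $d\geq3$ the group of exponents has rank $d-1$ but spans only a complex line.

\begin{Th}\label{Th:counter}
The space $V(d)$ is a simple, conformal, $\Z_{\geq0}$-graded, finitely strongly generated vertex algebra with
\begin{align*}
R_{V(d)}\cong\C[x_1^{\pm1},\dots,x_{d-1}^{\pm1},\beta],\qquad\delta(V(d))=2.
\end{align*}
For $d\geq3$ the singular support of $V(d)$ is a proper closed subset of $(X_{V(d)})_\infty$.
\end{Th}

\begin{proof}
Write $V=V(d)$. This space is stable under the modes of $\beta$, $u$ and $f\in B$, and it is obtained from $B$ by applying negative modes of $\beta$ and $u$. So it is a vertex subalgebra of $\widehat V$, strongly generated by $\beta$, $u$ and $B$. It contains $\omega$.

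Let $I$ be a nonzero ideal of $V$. It is stable under $\partial/\partial\gamma_{-n}$ and $\partial/\partial\beta_{-n}$ for $n\geq1$, so $I\cap B\neq0$. As $I\cap B$ is stable under $\beta_0$, it contains a monomial $f$. Then $\vac=(f^{-1})_{(-1)}f\in I$. Thus $V$ is simple.

Let $K$ be the ideal of the commutative ring $B[\gamma_{-n},\beta_{-n};\ n\geq1]$ generated by $\gamma_{-n}$ and $\beta_{-n-1}$, $n\geq1$. We show that $C_2(V)=K$. We have $Tx_i=\lambda_ix_i\gamma_{-1}\vac$, and hence
\begin{align}
u=\lambda_i^{-1}(x_i^{-1})_{(-1)}Tx_i\in F^1V.\label{eq:u}
\end{align}
Since $n\gamma_{-n}=u_{(-n)}$ and $\beta_{-n-1}=\beta_{(-n-1)}$, it follows from \eqref{eq:Li} that $K\subset C_2(V)$.

Conversely, let $f\in B$ and $n\geq1$. The operator $f_{(-n)}$ is a sum of terms $g\gamma_{m_1}\cdots\gamma_{m_j}$ with $g\in B$, $m_i\neq0$ and $\sum m_i=1-n$. If $j>0$, then some $m_i$ is negative. The factors commute, so the image of such a term lies in $K$. Thus $f_{(-n)}V\subset K$ for $n\geq2$, and $f_{(-1)}$ is multiplication by $f$ modulo $K$. Also $u_{(-n)}V$ and $\beta_{(-n)}V$ lie in $K$ for $n\geq2$. By \cite[Lemma 3.1.4]{Ara12}, $C_2(V)$ is the sum of the spaces $a_{(-n)}V$ with $n\geq2$ and $a$ in a set of strong generators. Hence $C_2(V)=K$, and $R_V=B[\beta]$ as an algebra. Since $R_V$ is finitely generated, $V$ is finitely strongly generated (\cite[Corollary 2.6.2]{Ara12}).

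By \eqref{eq:u} we have $Tx_i=\lambda_ix_i\sigma_1(u)$ in $\gr V$ for every $i$. So the subspaces $T^lR_V$, $l\leq m$, lie in the algebra generated over $R_V$ by the $2m$ elements $T^{l-1}\sigma_1(u)$ and $T^l\beta$, $1\leq l\leq m$. Therefore $d_m(V)\leq d+2m$. Together with Theorem \ref{Th:small} (iii), this gives $\delta(V)=2$. The last assertion follows from \eqref{eq:upper}.
\end{proof}

Explicitly, for $d\geq3$ the element $\lambda_2x_2Tx_1-\lambda_1x_1Tx_2$ lies in $\ker\Phi$ and is not nilpotent.

\begin{Co}
If $V$ is simple and conformal and $R_V$ is reduced, then
\begin{align*}
\min(2,\dim X_V)\leq\delta(V)\leq\dim X_V.
\end{align*}
Every pair of non-negative integers satisfying these inequalities occurs.
\end{Co}

\begin{proof}
The inequalities follow from Theorem \ref{Th:small} and \eqref{eq:upper}. Let $H_s$ be the Heisenberg vertex algebra with orthonormal generators $\alpha_1,\dots,\alpha_s$. The pairs $(\delta,\dim X_V)=(0,0)$ and $(1,1)$ are realized by $\C$ and $H_1$.

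The proof of Theorem \ref{Th:counter} shows that $V=V(d)\otimes H_s$ is simple, that $R_V=B[\beta,\alpha_1,\dots,\alpha_s]$, and that $\delta(V)\leq s+2$. The Poisson bracket has rank $2$ and $\xi_{\alpha_i}=\partial/\partial\alpha_i$. Theorem \ref{Th:criterion} then gives $\delta(V)=s+2$, while $\dim X_V=s+d$.
\end{proof}

\begin{Rem}\label{Rem:CFT}
The bound $2$ is also optimal for conformal vertex algebras with $V_0=\C$. Let $\widetilde V$ be freely generated by a Virasoro vector $\omega$ and two primary vectors $x,y$ of weight one, all of whose modes commute with each other. The vector $w=x_{(-2)}y-y_{(-2)}x$ is killed by $\omega_{(n+2)}$, $x_{(n)}$ and $y_{(n)}$ for $n\geq0$. By the Poincar\'e--Birkhoff--Witt theorem, the ideal generated by $w$ is spanned by products of negative modes applied to the vectors $T^jw$. It is therefore contained in $C_2(\widetilde V)$. The quotient $V$ has $R_V=\C[\omega,x,y]$, but $yTx-xTy$ vanishes on $SS(V)$.
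\end{Rem}

\subsection{Example: affine vertex algebras and $W$-algebras}
Let $f\in\g$ be nilpotent, and let $S_f\subset\g$ be the Slodowy slice at $f$. The action map $G\times S_f\to\g$ is smooth. The slice is a Poisson variety whose symplectic leaves are the connected components of its intersections with the adjoint orbits \cite{GanGin02}.

The universal $W$-algebra is $\W^k(\g,f)=H^0(C,d)$, where $C=V^k(\g)\otimes\mathcal F$, the factor $\mathcal F$ is a free field vertex superalgebra, and $d$ is the $(0)$-th mode of an odd vector \cite{KacRoaWak03}. With the Dynkin grading it is $\frac12\Z_{\geq0}$-graded, and it is conformal for $k\neq-h^\vee$. For $f=0$ it is $V^k(\g)$. By \cite{DeSKac06,Ara15}, the natural map
\begin{align}
R_{\W^k(\g,f)}\longrightarrow H^0(R_C,d)\cong\C[S_f]\label{eq:RW}
\end{align}
is an isomorphism of Poisson algebras. Here $R_C=\C[\g]\otimes R_{\mathcal F}$, and for $P\in\C[\g]^G$ the class of $P\otimes1$ corresponds to $P|_{S_f}$.

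\begin{Lem}\label{Lem:W}
For $P,Q\in\C[\g]^G$ we have, in $R_{\W^k(\g,f)}$,
\begin{align*}
\langle P|_{S_f},Q|_{S_f}\rangle=(k+h^\vee)(\nabla P|\nabla Q)|_{S_f}.
\end{align*}
\end{Lem}

\begin{proof}
By \eqref{eq:RW} there is a cocycle $p\in C^0$ with $\bar p=P\otimes1+d\bar\eta$ for some $\eta\in C^{-1}$. Replacing $p$ by $p-d\eta$, we may assume that $\bar p=P\otimes1$. Choose $q$ for $Q$ in the same way. The elements $\bar p$ and $\bar q$ are Poisson central in $R_C$, so $\overline{p_{(1)}q}$ can be computed from any even lifts of them. Taking lifts in $V^k(\g)\otimes\vac$, we obtain the formula from Proposition \ref{Pro:affine}.
\end{proof}

For $y\in\g$ with Jordan decomposition $y=y_s+y_n$, let $\mathfrak z(y)$ be the center of the centralizer $\g^{y_s}$. The {\em Jordan class} of $y$ is
\begin{align*}
J(y)=G\cdot\{z+y_n;\ z\in\mathfrak z(y),\ \g^z=\g^{y_s}\}.
\end{align*}
The Jordan classes form a finite partition of $\g$ into irreducible locally closed subsets, and $\dim J(y)=\dim G\cdot y+\dim\mathfrak z(y)$ (\cite{BorKra79}). The next lemma is classical.

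\begin{Lem}\label{Lem:Gram}
The bilinear form $(P,Q)\mapsto(\nabla P|\nabla Q)(y)$ on $\C[\g]^G$ has rank $\dim\mathfrak z(y)$.
\end{Lem}

\begin{proof}
The polynomial $(\nabla P|\nabla Q)$ is invariant, so we may assume that $y=y_s$ lies in a Cartan subalgebra $\h$. Then $\nabla P(y)$ lies in $\h$ and is the gradient of $P|_\h$ at $y$. By Chevalley's theorem, $P|_\h$ runs over the invariants of the Weyl group $W$. Their gradients at $y$ lie in the fixed space $\h^{W_y}=\mathfrak z(y)$ of the stabilizer $W_y$.

Conversely, given $v\in\h^{W_y}$, choose a polynomial on $\h$ with gradient $v$ at $y$ and gradient zero at the other points of $Wy$. The sum of its $W$-translates has gradient $|W_y|v$ at $y$. So the gradients fill $\h^{W_y}$, on which $(\ |\ )$ is non-degenerate.
\end{proof}

\begin{Th}\label{Th:W}
Let $k\neq-h^\vee$, and let $V$ be any nonzero quotient of $\W^k(\g,f)$.
\begin{enumerate}
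\item[(i)] We have $SS(V)=(X_V)_\infty$ as topological spaces.
\item[(ii)] Each irreducible component of $X_V$ is the closure of an irreducible component of $J\cap S_f$ for some Jordan class $J$.
\end{enumerate}
\end{Th}

\begin{proof}
The algebra $R_V$ is a Poisson quotient of $\C[S_f]$. The invariant polynomials have images in $Z_V$, and the formula of Lemma \ref{Lem:W} holds in $R_V$.

Let $Y$ be a component of $X_V$. Some Jordan class $J$ contains a dense open subset of $Y$. Choose $y$ in this subset such that $y$ is a smooth point of $(X_V)_\red$. The symplectic leaf of $S_f$ through $y$ has dimension $e=\dim G\cdot y-\dim G\cdot f$. Since $G\times S_f\to\g$ is smooth, $J\cap S_f$ has pure dimension $e+\dim\mathfrak z(y)$.

The Hamiltonian vector fields span a space of dimension $e$ at $y$, and they annihilate $\C[\g]^G$. Now let $a$ run over lifts to $V$ of invariant polynomials. By Lemmas \ref{Lem:W} and \ref{Lem:Gram} and the assumption $k\neq-h^\vee$, the functionals $Q\mapsto\xi_a(Q)(y)$ on $\C[\g]^G$ span a space of dimension $\dim\mathfrak z(y)$. Finally, all vector fields in $\Theta_V$ are tangent to $(X_V)_\red$. Therefore
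\begin{align*}
\dim Y\leq\dim(J\cap S_f)=e+\dim\mathfrak z(y)\leq\rk_y\leq\dim Y.
\end{align*}
Equality holds throughout. This proves (ii), and (i) follows from Theorem \ref{Th:criterion}.
\end{proof}

\begin{Rem}
The assumption $k\neq-h^\vee$ is needed. Let $S$ be the central Segal--Sugawara vector of $V^{-2}(\mathfrak{sl}_2)$, and let $V$ be the quotient by the ideal generated by $TS$. Then $X_V=\mathfrak{sl}_2$, but the Casimir function is constant along every arc in $SS(V)$.

The simple graded quotient of $\W^{-h^\vee}(\g,f)$ is nevertheless quasi-lisse. Indeed, the generators of the Feigin--Frenkel center \cite{FeiFre92} vanish in it, so its associated variety lies in the nilpotent cone. Hence \eqref{eq:main} holds for the simple graded quotient of $\W^k(\g,f)$ for every $\g$, $f$ and $k$.
\end{Rem}

\end{document}
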